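\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mzn}{\overline{\mathcal M}_{0,n}}
\newcommand{\bt}{\bar\theta}
\newcommand{\EE}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Roots of the Poincar\'e polynomials of $\Mzn$]{The roots of the Poincar\'e polynomials of $\Mzn$:\\ explicit location and higher ultra-log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erczi and Kiem proved that the Poincar\'e polynomial $P_n(t)$ of $\Mzn$ has only real roots. We locate these roots. For every $n$, we place them in explicit, pairwise disjoint intervals, and on compact subsets of $(-\infty,0)$ we determine them up to an explicit error of order $n^{-2}$. This gives a new proof of real-rootedness, the limiting distribution of the roots, and a lower bound for the ratio of consecutive roots. As a consequence, the Betti numbers of $\Mzn$ are $2$-ultra-log-concave for every $n$, as B\'erczi and Kiem expected. They are in fact $3$-ultra-log-concave, with exactly the five exceptions $5\le n\le 9$.
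\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mzn$ of stable rational curves with $n$ marked points is a smooth projective variety of dimension $d=n-3$. Keel \cite{Keel} determined its cohomology ring, and Getzler \cite{Getzler} and Manin \cite{Manin} found the generating function of the palindromic polynomials
\[
P_n(t)=\sum_{k=0}^{d}b_{n,k}t^k,\qquad b_{n,k}=\dim H^{2k}(\Mzn;\mathbb Q).
\]
By the main theorem of B\'erczi and Kiem \cite{BK}, $P_n$ has $d$ simple negative roots. In this paper we determine where they lie.

For $t<0$ put
\[
\lambda=\log(-t),\qquad \theta=\frac1{1-t},\qquad \bt=1-\theta,\qquad E=\theta^{\theta}\bt^{\,\bt},\qquad c=\frac{1-2\theta}{E},
\]
and define $\alpha=\alpha(t)\in(0,1)$ by
\begin{equation}\label{eq:alpha}
\cot\pi\alpha=\chi:=\frac{c-\cos\pi\theta}{\sin\pi\theta}.
\end{equation}
The function $\alpha$ does not depend on $n$. It is an increasing bijection $(-\infty,0)\to(0,1)$ with $\alpha(1/t)=1-\alpha(t)$; see Lemma \ref{lem:chi}.

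\begin{theorem}[Location]\label{thm:location}
For every $n\ge4$, the polynomial $P_n$ has $d$ simple roots $\tau_1<\dots<\tau_d<0$, with $\tau_k\tau_{d+1-k}=1$, and
\[
\frac{k}{d+1}<\alpha(\tau_k)<\frac{k+1-\theta(\tau_k)}{d+2}\qquad(1\le k\le d/2).
\]
\end{theorem}

In particular, the number of roots in $(-\infty,t]$ differs from $d\,\alpha(t)$ by at most $2$. Thus $\alpha$ is the limiting distribution function of the roots. To state a sharper estimate, put
\[
\Psi(t)=\Bigl(d+\frac32\Bigr)\alpha-\frac{1-\theta}{2},\qquad
\eta(t)=\frac{\pi}{(2d+1)\sin^2\pi\alpha}.
\]

\begin{theorem}[Refined location]\label{thm:refined}
For all $n\geq4$ and $1\le k\le d$ we have $|\Psi(\tau_k)-k|<\frac12$. If $\eta(\tau_k)\le1$, then
\[
|\Psi(\tau_k)-k|\le\frac1\pi\arcsin\eta(\tau_k).
\]
\end{theorem}

\begin{theorem}[Spacing]\label{thm:spacing}
For $n\ge21$ and $1\le k\le d-1$,
\[
\log\frac{\tau_k}{\tau_{k+1}}\ \ge\ G_k:=\frac3{k+\frac14}+\frac3{d-k+\frac14}-\frac{1.09}{d+\frac32}.
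\]
\end{theorem}

A positive sequence $a_0,\dots,a_d$ is \emph{$r$-ultra-log-concave} ($r$-ULC) if $a_k/\binom dk^r$ is log-concave. Real-rootedness gives the case $r=1$ by Newton's inequalities. The spacing of the roots gives more.

\begin{theorem}[Higher ultra-log-concavity]\label{thm:ULC}
The Betti sequence $b_{n,0},\dots,b_{n,n-3}$ is $2$-ULC for every $n\ge3$. It is $3$-ULC if and only if $n\notin\{5,6,7,8,9\}$.
\end{theorem}

\bigskip

These questions go back to Aluffi, Chen and Marcolli \cite{ACM}, who conjectured real-rootedness and proved ultra-log-concavity in each fixed degree for large $n$. B\'erczi and Kiem \cite{BK} proved the conjecture, together with the interlacing of $P_n$ and $P_{n+1}$, by applying Rolle's theorem to a two-variable deformation. They later gave this deformation a geometric meaning \cite{BK2}. In \cite[\S4]{BK} they state the expectation that the Betti sequence is $2$-ULC, and they suggest looking for a pattern in the position of the roots.

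Choi and Kiem \cite{CK1,CK2} proved that, for large $n$, the $3$-ULC inequalities hold and the $4$-ULC inequalities fail in the central range $|k-d/2|=O(\sqrt n)$; see \cite{CK3} for higher genus. So the exponent $3$ in Theorem \ref{thm:ULC} cannot be replaced by $4$. In \cite[\S3]{CK2} they report numerical evidence that $3$-ULC holds with only a few exceptions. Theorem \ref{thm:ULC} settles both expectations for all $n$ and in all degrees.

The analysis in \cite{CK1} rests on the singularity $\rho(t)=t^{1/(t-1)}-1-1/t$ of the generating function, for $t$ near $1$. The same function governs the roots, since for $t<0$ the boundary values of $\rho(1/t)$ have arguments $\pm\pi\alpha(t)$. In form, Theorem \ref{thm:location} is an analogue of Bruns's inequalities for the zeros of Legendre polynomials \cite[\S6.21]{Szego}.

\bigskip

Our proof does not use the deformation of \cite{BK}. We write $P_n$ on the negative axis as the imaginary part of an explicit oscillating factor times an integral $\Sigma$. The main point is that $\Sigma$ is the Stieltjes transform of a \emph{positive} measure built from generalized binomial coefficients. This confines $\arg\Sigma$ to an explicit interval for every $n$, and an estimate for the measure narrows the interval. To pass from roots to coefficients, we show that increasing the ratios of consecutive roots can only increase the quotients $a_k^2/(a_{k-1}a_{k+1})$. We then compare $P_n$ with $\sum_k\binom{3d+2}{3k+1}t^k$. Two finite computations enter, and both are displayed: an inequality in one variable (Table \ref{tab:ineq}), and the cases $n\le20$ of Theorem \ref{thm:ULC} (Table \ref{tab:small}).

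\section{The generating function and the phase integral}

Write $q=\theta\bt$. The substitution $t\mapsto1/t$ exchanges $\theta$ and $\bt$ and changes the signs of $\lambda$ and $\chi$. We may therefore work in the range $t\le-1$, that is, $\lambda\ge0$ or $0<\theta\le\frac12$. A prime on $\chi$ means $d/d\lambda$. Since $d\theta/d\lambda=-q$,
\begin{equation}\label{eq:chiprime}
\chi'=q\left(\frac{2-(1-2\theta)\lambda}{E\sin\pi\theta}-\pi+\pi\chi\cot\pi\theta\right).
\end{equation}

\begin{lemma}\label{lem:chi}
For $\lambda\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $\chi'$ is increasing, and $0<\pi\chi'\le1-1.3\,q$.
\item[(b)] $\lambda-1<\pi\chi\le\lambda$.
\item[(c)] $q(1+\chi^2)$ is decreasing in $\lambda$.
\item[(d)] $\theta\le\alpha\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=\lambda-\pi\chi$ is holomorphic in $\theta$ outside $(-\infty,0]\cup[1,\infty)$, and it is odd in $y=1-2\theta$. Put $K(a)=(1+2a)a^a(1+a)^{-1-a}$. For $\pm\Im\theta>0$,
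\[
\chi=\bigl(K(-\theta)-1\bigr)\cot\pi\theta\mp iK(-\theta).
\]
So on the upper side of the cut, at $\theta=-a$, we have $\Im f=-\pi(1-K(a))$. At $\theta=-j$, $j\ge1$, there is a pole with residue $1-K(j)$. Moreover $f\to1$ as $\theta\to0$. Since $K\to2/e$ at infinity, $f$ is bounded on the circles $|\theta-\frac12|=j$, $j\geq 1$. Cauchy's formula for $f/y$ therefore gives
\[
f=\int_0^\infty\frac{4y\,(1-K(a))}{(1+2a)^2-y^2}\,da+\sum_{j\ge1}\frac{4y\,(1-K(j))}{(1+2j)^2-y^2}.
\]
We have $K(0)=1$ and $(\log K)'=\frac2{1+2a}-\log(1+\frac1a)<0$. Expand in $y$, use $dy/d\lambda=(1-y^2)/2$, and integrate by parts. This gives $df/d\lambda=(1-y^2)\sum_{i\ge0}r_iy^{2i}$, where
\[
r_i=\int_0^\infty\frac{-K'(a)\,da}{(1+2a)^{2i+1}}+\sum_{j\ge1}\frac{2(2i+1)(1-K(j))}{(1+2j)^{2i+2}}.
\]
The $r_i$ are positive and decreasing, and $r_0=1-\pi+\pi^2/4=0.3258\ldots$ by \eqref{eq:chiprime}. Hence $df/d\lambda$ is decreasing and lies between $4r_0q$ and $r_0$. This proves (a). It also proves (b), because $f$ increases from $0$ to $1$.

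By (a) and (b), the logarithmic derivative of $q(1+\chi^2)$ is at most
$-\tanh\frac\lambda2+\frac1\pi\min\{\frac{2\lambda}\pi,1\}\le0$, which gives (c). Finally, $E\ge\frac12$ implies $c\le2(1-2\theta)\le2\cos\pi\theta$. So $0\le\chi\le\cot\pi\theta$, which is (d).
\end{proof}

Our starting point is Getzler's formula \cite{Getzler} (see also \cite[\S2]{BK}). The series $z=1+x+\sum_{m\ge2}P_{m+1}(s)x^m/m!$ satisfies
\begin{equation}\label{eq:getzler}
x=\frac{s^2(z-1)-z^s+1}{s(s-1)}.
\end{equation}
Fix $0<\theta\le\frac12$ and $m=n-1=d+2$. Put $H(u)=\theta e^{\bt u}+\bt e^{-\theta u}$, a strictly convex function with minimum $H(0)=1$. For $N\in\mathbb C\setminus(-\infty,0]$ define the \emph{phase integral}
\[
\Sigma(N)=N^{m-1}\int_{-\infty}^\infty\frac{q\,e^{\bt u}\,du}{(H(u)-1+N)^m}.
\]
We evaluate it at $N_\theta=1-ce^{-i\pi\theta}$. By \eqref{eq:alpha},
\begin{equation}\label{eq:N}
-e^{i\pi\theta}N_\theta=c-e^{i\pi\theta}=\frac{\sin\pi\theta}{\sin\pi\alpha}\,e^{-i\pi\alpha},\qquad
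\beta:=\arg N_\theta=\pi(1-\alpha-\theta)\in[0,\pi).
\end{equation}

\begin{proposition}[Integral representation]\label{prop:integral}
For $t\le-1$, the number $P_n(1/t)$ is a positive multiple of
$\Im\bigl(e^{i\pi(d+1)\alpha}\,\Sigma(N_\theta)\bigr)$.
\end{proposition}

\begin{proof}
In \eqref{eq:getzler} take $s=1/t=-\theta/\bt$ and $z=(E/\theta)e^{\bt u}$. Then
\[
x=\frac E\theta\,\xi(u),\qquad \xi(u)=\theta e^{\bt u}-\bt e^{-\theta u}+c .
\]
By Lagrange inversion, $P_n(1/t)=(m-1)!\operatorname{Res}_{z=1}x^{-m}dz$. This is a positive multiple of the residue of $e^{\bt u}\xi(u)^{-m}du$ at the unique real zero of $\xi$. There are no other zeros in the strip $|\Im u|\le\pi$, since $\Im\xi>0$ for $0<\Im u\le\pi$. The integrand decays exponentially at both ends of the strip, so the residue equals $\frac1\pi\Im\int_{\mathbb R-i\pi}e^{\bt u}\xi^{-m}du$. For real $u$,
\[
e^{\bt(u-i\pi)}=-e^{i\pi\theta}e^{\bt u},\qquad \xi(u-i\pi)=-e^{i\pi\theta}\bigl(H(u)-1+N_\theta\bigr).
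\]
The integral is thus $q^{-1}(-e^{i\pi\theta}N_\theta)^{1-m}\Sigma(N_\theta)$. Now apply \eqref{eq:N}.
\end{proof}

\section{A positivity theorem for the phase integral}

Let $\gamma_p$ be the probability measure $r^{p-1}e^{-r}dr/\Gamma(p)$ on $[0,\infty)$, with $\gamma_0=\delta_0$. Define
\[
\omega(p)=\frac{\Gamma(p+1)\,E^p}{\Gamma(\theta p+1)\Gamma(\bt p+1)},\qquad
\nu=\sum_{h}\sum_{j\ge0}qh\,\omega(jh)\,\delta_{jh},\qquad
\mu=\int\gamma_p\,d\nu(p).
\]
Here and below $h$ takes the two values $1/\theta$ and $1/\bt$, whose sum is $1/q$. Both $\nu$ and $\mu$ are positive measures.

\begin{proposition}[Positivity]\label{prop:positive}
For $N\in\mathbb C\setminus(-\infty,0]$,
\begin{equation}\label{eq:stieltjes}
\Sigma(N)=\iint\frac{d\mu(r)\,d\gamma_m(s)}{s+rN}.
\end{equation}
In particular $\Sigma(N)\ne0$, and $-\arg N<\arg\Sigma(N)<0$ when $\Im N>0$.
\end{proposition}

\begin{proof}
For $w>0$ let $u_-<0<u_+$ be the solutions of $H(u)=1+w$, and put $v_\pm=e^{u_\pm}$. Since $H'(u)=qe^{\bt u}(1-e^{-u})$,
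\begin{equation}\label{eq:g}
\Sigma(N)=N^{m-1}\int_0^\infty\frac{g(w)\,dw}{(w+N)^m},\qquad
g(w)=\frac{v_+}{v_+-1}-\frac{v_-}{v_--1}.
\end{equation}
We use the generalized binomial series \cite[\S5.4]{GKP}:
\[
\sum_{j\ge0}\binom{jh}{j}\Bigl(\frac{B-1}{B^h}\Bigr)^j=\frac{B}{h-(h-1)B}\qquad\Bigl(h>1,\ 1\le B<\frac h{h-1}\Bigr).
\]
Take $h=1/\theta$ and $B=1+\theta v_-/\bt$. Then $(B-1)/B^h=(E/(1+w))^h$, and we get
\[
\bt\sum_{j\ge0}\omega(j/\theta)(1+w)^{-j/\theta}=\bt-\frac{v_-}{v_--1}.
\]
Exchanging $\theta$ with $\bt$ and $v_-$ with $1/v_+$ gives
\[
\theta\sum_{j\ge0}\omega(j/\bt)(1+w)^{-j/\bt}=\frac{v_+}{v_+-1}-\bt .
\]
Adding the two identities,
\begin{equation}\label{eq:laplace}
g(w)=\int(1+w)^{-p}\,d\nu(p)=\int e^{-rw}\,d\mu(r).
\end{equation}
For $N>0$ we have
\[
N^{m-1}\int_0^\infty\frac{e^{-rw}\,dw}{(w+N)^m}=\int_0^\infty\frac{e^{-rNv}\,dv}{(1+v)^m}=\int\frac{d\gamma_m(s)}{s+rN}.
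\]
This proves \eqref{eq:stieltjes} for $N>0$, and the general case follows by analytic continuation. If $\Im N>0$, the integrand has argument in $(-\arg N,0]$, and the argument is negative for $r>0$.
\end{proof}

This is already enough for Theorem \ref{thm:location}. For the finer results we need to know how $\mu$ is distributed.

\begin{lemma}\label{lem:mu}
Let $C=\sqrt{2q/\pi}$. For all $r>0$,
\[
\bigl|\mu[0,r]-2C\sqrt r\bigr|\le\Bigl(1+\frac1{2q}\Bigr)\frac C{\sqrt r}.
\]
\end{lemma}

\begin{proof}
Write $\Gamma(z+1)=\sqrt{2\pi z}\,(z/e)^ze^{J(z)}$. Binet's function $J$ is positive and decreasing. Ramanujan's inequality
\[
\Gamma(z+1)<\sqrt\pi\,(z/e)^z\bigl(8z^3+4z^2+z+\tfrac1{30}\bigr)^{1/6}
\]
holds for all $z>0$ by \cite{Karatsuba,Alzer}. The cubic is less than $(2z+\frac25)^3$, so $e^{2J(z)}\le1+\frac1{5z}$. Since $q\omega(p)=\frac C{2\sqrt p}e^{J(p)-J(\theta p)-J(\bt p)}$, we obtain
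\begin{equation}\label{eq:omega}
\frac{C}{2\sqrt{p+A}}\le q\,\omega(p)\le\frac C{2\sqrt p}\qquad\Bigl(p\ge1,\ A=\frac1{4q}\Bigr).
\end{equation}

Fix $h$ and put
\[
S_i=qh\sum_{j=0}^i\omega(jh),\qquad \phi_0(p)=C\sqrt{p+h/2},\qquad \phi_1(p)=C\sqrt{p+A}+\frac{Ch}{4\sqrt{p+A}}.
\]
By \eqref{eq:omega} and the midpoint inequality for convex functions, $S_i-\phi_0(ih)$ decreases with $i$. By \eqref{eq:omega} and the trapezoid inequality, $S_i-\phi_1(ih)$ increases. As $\phi_0-\phi_1\to0$, the two sequences have a common finite limit $a_h$, and $\phi_0(ih)\le S_i-a_h\le\phi_1(ih)$. The function $\phi_1$ is increasing, because $A\ge h/4$. So for $p>0$ and $ih\le p<(i+1)h$,
\[
C\sqrt p-\frac{Ch}{3\sqrt p}\le\phi_0(ih),\qquad
\phi_1(ih)\le C\sqrt p+\Bigl(\frac A2+\frac h4\Bigr)\frac C{\sqrt p}.
\]
Summing over the two values of $h$, and writing $a=\sum_ha_h$, we get
\begin{equation}\label{eq:nu}
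-\frac{C}{3q\sqrt p}\le\nu[0,p]-a-2C\sqrt p\le\frac{C}{2q\sqrt p}.
\end{equation}

We claim that $a=0$. Put $L=\log(1+w)$. By \eqref{eq:laplace} and \eqref{eq:nu}, $g=C\sqrt{\pi/L}+a+O(\sqrt L)$ as $L\to0$. On the other hand, $u_\pm$ are the values of one holomorphic function at $\pm\sqrt L$. By \eqref{eq:g}, $g$ is therefore an odd Laurent series in $\sqrt L$, and it has no constant term.

Finally, let $\Pi$ be a Poisson variable of mean $r$. The number $\gamma_p[0,r]$ decreases with $p$ and equals $\mathbb P(\Pi\ge p)$ for integer $p$. Hence
\[
\EE\,\nu[0,\Pi]\le\mu[0,r]\le\EE\,\nu[0,\Pi+1].
\]
Jensen's inequality and the identities $\EE\frac1{\Pi+1}=\frac{1-e^{-r}}r$ and $\EE\sqrt\Pi=r\,\EE(\Pi+1)^{-1/2}$ give
\[
\EE\sqrt{\Pi+1}\le\sqrt r+\frac1{2\sqrt r},\qquad
\EE\frac1{\sqrt{\Pi+1}}\le\frac1{\sqrt r},\qquad
\EE\sqrt\Pi\ge\frac r{\sqrt{r+1}}\ge\sqrt r-\frac1{2\sqrt r}.
\]
The upper bound in the lemma now follows from \eqref{eq:nu}. So does the lower bound, because \eqref{eq:nu} implies $\nu[0,j]\ge2C\sqrt j-C/(2q\sqrt{j+1})$ for all integers $j\ge0$.
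\end{proof}

Define
\[
F(\eta)=\frac2\pi\arccos\eta\quad(0<\eta\le\tfrac12),\qquad F(\eta)=\frac1{3\eta}\quad(\eta\ge\tfrac12).
\]
Then $F$ is decreasing and $\eta F(\eta)$ is nondecreasing.

\begin{proposition}[The phase error]\label{prop:error}
Let $\epsilon=\frac1\pi\bigl(\arg\Sigma(N_\theta)+\frac\beta2\bigr)$ and $\eta=\eta(t)$. Then $1-2|\epsilon|\ge F(\eta)$. If $\eta\le1$, then $|\epsilon|\le\frac1\pi\arcsin\eta$.
\end{proposition}

\begin{proof}
The inner integral in \eqref{eq:stieltjes} equals $\int_0^\infty N\mu[0,r](s+rN)^{-2}dr$. We have
\[
\int_0^\infty\frac{2N\sqrt r\,dr}{(s+rN)^2}=\frac\pi{\sqrt{sN}},\qquad
\int_0^\infty\frac{|N|\,dr}{\sqrt r\,|s+rN|^2}=\frac{\pi|N|^{1/2}}{2s^{3/2}\cos(\frac12\arg N)}.
\]
Put $\Sigma^*(N)=N^{1/2}\Sigma(N)\Gamma(m)/(\pi C\,\Gamma(m-\frac12))$, so that $\pi\epsilon=\arg\Sigma^*(N_\theta)$. Lemma \ref{lem:mu} and integration against $\gamma_m$ give
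\begin{equation}\label{eq:star}
|\Sigma^*(N)-1|\le\eta^*(N):=\frac{(1+2q)\,|N|}{2q\,(2d+1)\cos(\frac12\arg N)}.
\end{equation}

We show that $\eta^*(N_\theta)\le\eta$. Let $S=\sin\pi\theta$. By the arithmetic-geometric mean inequality,
\[
\left(\frac{2\cos(\beta/2)}{\sin\pi\alpha}\right)^2
=\left(\frac{\cos(\pi\theta/2)}{\cos(\pi\alpha/2)}+\frac{\sin(\pi\theta/2)}{\sin(\pi\alpha/2)}\right)^2\ge1+3S.
\]
By \eqref{eq:N} it thus suffices to show $(1+2q)S\le\pi q\sqrt{1+3S}$. The quotient $S/(\pi q)=\prod_{j\ge1}\bigl(1+\frac q{j(j+1)}\bigr)$ is convex in $q$ and equals $4/\pi$ at $q=\frac14$. Hence $S\le\pi q(1+1.1q)$. Since $S/\sqrt{1+3S}$ increases with $S$, it remains to note that
\[
1+3\pi q(1+1.1q)-(1+2q)^2(1+1.1q)^2\ge q\,(3.2-3.7q-13.7q^2-4.9q^3)>0
\]
for $0<q\le\frac14$. This proves the last assertion, and also the first one when $\eta\le\frac12$.

Suppose $\eta>\frac12$. By Proposition \ref{prop:positive}, the functions $\frac\pi2\pm\arg\Sigma^*$ are positive and harmonic in $Z=N^{-1/2}$ on the half-plane $\Re Z>0$. By the Poisson representation, their quotients by $\Re Z$ are nonincreasing along horizontal rays. Start at $Z=N_\theta^{-1/2}$ and multiply $\Re Z$ by $2\eta$. Since $\eta^*$ is a constant multiple of $1/(|Z|\Re Z)$, we have $\eta^*\le\frac12$ at the new point. Both functions are at least $\pi/3$ there, by \eqref{eq:star}. So at the original point they are at least $\pi/(6\eta)$.
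\end{proof}

\section{Proof of the location and spacing theorems}

\begin{proof}[Proof of Theorems \ref{thm:location} and \ref{thm:refined}]
For $t\le-1$ consider the continuous function
\[
\Phi(t)=(d+1)\alpha+\frac1\pi\arg\Sigma(N_\theta)=\Psi(t)+\epsilon.
\]
By Proposition \ref{prop:integral} and palindromicity, $P_n(t)=0$ exactly when $\Phi(t)$ is an integer. We have $\Phi(-1)=(d+1)/2$, and for $t<-1$ Proposition \ref{prop:positive} and \eqref{eq:N} give
\begin{equation}\label{eq:Phi}
(d+2)\alpha+\theta-1<\Phi<(d+1)\alpha.
\end{equation}
Since $\alpha\to0$ as $t\to-\infty$, each integer $1\le k\le d/2$ equals $\Phi(\tau_k)$ for some $\tau_k<-1$. By \eqref{eq:Phi}, $\alpha(\tau_k)$ lies in the interval of Theorem \ref{thm:location}. These intervals are disjoint and increase with $k$. Together with the reciprocals of the $\tau_k$, and with $-1$ when $d$ is odd, we have found $d$ distinct roots. This proves Theorem \ref{thm:location}.

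At $\tau_k\le-1$ we have $k-\Psi(\tau_k)=\epsilon$. Moreover $\Psi(1/t)=d+1-\Psi(t)$ and $\eta(1/t)=\eta(t)$. So Proposition \ref{prop:error} gives Theorem \ref{thm:refined}, together with the bound
\begin{equation}\label{eq:Fbound}
1-2|\Psi(\tau_k)-k|\ge F(\eta(\tau_k))\qquad(1\le k\le d).\qedhere
\end{equation}
\end{proof}

We turn to Theorem \ref{thm:spacing}. From now on $d\ge18$, and $D=d+\frac32\ge19.5$. We use $\kappa=\Psi(t)$ as a coordinate on the negative axis and put $\ell(\kappa)=-d\lambda/d\kappa>0$. This function is symmetric about $\kappa=(d+1)/2$. For $\kappa\le(d+1)/2$, Lemma \ref{lem:chi}(d) and differentiation of $\Psi$ give
\begin{equation}\label{eq:ell}
\frac{\kappa+\frac12}{d+2}\le\alpha\le\frac{\kappa+\frac12}{D},\qquad
\frac1\ell\le\frac{D\sin^2\pi\alpha}{\pi^2}\,(\pi\chi'+Y),\qquad Y:=\frac{\pi^2}{39}\,q(1+\chi^2).
\end{equation}
By Lemma \ref{lem:chi}(a),(b) we have $q\le e^{-\pi\chi}$ and
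$\pi\chi'+Y\le1+0.254\,e^{-\pi\chi}\max\{\chi^2-4,0\}<1.001$. Hence
\begin{equation}\label{eq:ellcrude}
\ell(\kappa)\ge\frac{\pi^2}{1.001\,D\sin^2\bigl(\pi(\kappa+\frac12)/D\bigr)}\qquad\Bigl(\kappa+\frac12\le\frac D2\Bigr).
\end{equation}
In the central range we need a better bound. Put
\[
\ell_0(\kappa)=\frac3{\kappa-\frac14}+\frac3{d+\frac34-\kappa}-\frac{1.09}D,\qquad
\ell_1(\kappa)=\frac{2.04}{(2d+1)\sin^2\bigl(\pi\kappa/(d+2)\bigr)}.
\]
Both are positive, decreasing and convex on $1\le\kappa\le(d+1)/2$, and $G_k=\ell_0(k+\frac12)$.

\begin{lemma}\label{lem:central}
If $0.184\le\alpha\le\frac12$, then $\ell_0/\ell+\ell_1<1$.
\end{lemma}

\begin{proof}
Using $\kappa\ge D\alpha-\frac12$, $D\ge19.5$ and \eqref{eq:ell}, we get $\ell_0/\ell+\ell_1\le U(\pi\chi'+Y)+W$, where
\[
U=\frac{\sin^2\pi\alpha}{\pi^2}\left(\frac3{\alpha-\frac1{26}}+\frac3{\frac{77}{78}-\alpha}-1.09\right),\qquad
W=\frac{2.04}{37\sin^2\bigl(\pi(39\alpha-1)/40\bigr)}.
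\]
This bound depends only on $\theta$.

For $0.18\le\alpha\le0.45$, the logarithmic derivative of the bracket in $U$ is at least $-1.8\frac{1-2\alpha}{\alpha(1-\alpha)}$, while $2\pi\cot\pi\alpha\ge2\frac{1-2\alpha}{\alpha(1-\alpha)}$. So $U$ increases with $\alpha$ in this range. The bracket is decreasing for $\alpha\le\frac12$, so the bound $\sin^2\le1$ gives $U\le1.2004$ for $0.3\le\theta\le0.5$.

Thus, as $\theta$ decreases, $U$ decreases from $\theta=0.3$ on, and $W$ increases. By Lemma \ref{lem:chi}, $Y$ decreases and $\pi\chi'$ increases. Between two consecutive rows of Table \ref{tab:ineq} we may therefore take $U$ and $Y$ from the upper row, and $\pi\chi'$ and $W$ from the lower row. The resulting bound is in the last column, and it is always less than $1$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|cc|cc|c}
$\theta$&$\alpha$&$U$&$Y$&$\pi\chi'$&$W$&bound\\\hline
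0.5&0.5000&1.2004&0.0633&&&\\
0.3&0.4420&1.1610&0.0550&0.7000&0.0603&0.977\\
0.2&0.4051&1.1338&0.0444&0.7366&0.0655&0.985\\
0.15&0.3815&1.1086&0.0372&0.7640&0.0702&0.987\\
0.12&0.3643&1.0865&0.0323&0.7847&0.0744&0.986\\
0.09&0.3435&1.0556&0.0267&0.8100&0.0807&0.996\\
0.07&0.3264&1.0271&0.0226&0.8305&0.0870&0.992\\
0.055&0.3109&0.9990&0.0192&0.8486&0.0938&0.989\\
0.04&0.2917&0.9614&0.0155&0.8702&0.1042&0.993\\
0.03&0.2757&0.9275&0.0127&0.8876&0.1148&0.984\\
0.02&0.2550&0.8811&0.0097&0.9089&0.1321&0.987\\
0.012&0.2318&0.8259&0.0068&0.9309&0.1582&0.987\\
0.007&0.2106&0.7727&0.0047&0.9491&0.1914&0.981\\
0.005&0.1989&0.7425&0.0037&0.9583&0.2154&0.960\\
0.003&0.1829&&&0.9695&0.2569&0.980
\end{tabular}
\medskip
\caption{Values computed from \eqref{eq:alpha} and \eqref{eq:chiprime}. The column $\alpha$ is rounded, and the last five columns are upper bounds. The first entry for $U$ is the bound valid on $0.3\le\theta\le0.5$.}
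\label{tab:ineq}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:spacing}]
Write $g_k=\log(\tau_k/\tau_{k+1})$. By symmetry we may assume $k\le d/2$. Let $I\subset[k,k+1]$ be an interval centred at $k+\frac12$ whose length is at most $F(\eta)$ at every point of $I$. By \eqref{eq:Fbound}, $I$ lies between $\Psi(\tau_k)$ and $\Psi(\tau_{k+1})$, so
\begin{equation}\label{eq:gap}
g_k\ge\int_I\ell(\kappa)\,d\kappa .
\end{equation}
By \eqref{eq:ell}, on $[k,k+1]$ we have
\[
\eta\le\eta_k:=\frac{\pi}{(2d+1)\sin^2\bigl(\pi(k+\frac12)/(d+2)\bigr)},
\]
so the length $F(\eta_k)$ is always allowed.

\smallskip
\emph{Case 1: $k+1>0.21D$.} Then $k\ge4$ and $(k+\frac12)/(d+2)\ge0.9\cdot0.975\cdot0.21>0.184$. Hence $\eta_k<\frac13$, and
\[
F(\eta_k)\ge1-\frac{2.04}\pi\eta_k=1-\ell_1(k+\tfrac12).
\]
By Lemma \ref{lem:central}, $\ell\ge\ell_0/(1-\ell_1)$ on $[k,(d+1)/2]$, and the right side is decreasing and convex. So the mean of $\ell$ over $I$ is at least $G_k/(1-\ell_1(k+\frac12))$. This is Jensen's inequality if $k<d/2$, and it follows from the symmetry of $\ell$ if $k=d/2$. Now \eqref{eq:gap} gives $g_k\ge G_k$.

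\smallskip
\emph{Case 2: $k\ge3$ and $y:=(k+1)/D\le0.21$.} By \eqref{eq:ellcrude}, \eqref{eq:gap} and Jensen's inequality,
\[
g_k\ge\frac{\pi^2F(\eta_k)}{1.001\,D\sin^2\pi y}.
\]
If $\eta_k\ge\frac13$, then $\eta_kF(\eta_k)\ge\frac13F(\frac13)>0.261$. By the concavity of the sine,
\[
g_k\ge\frac{0.261\pi}{1.001}\cdot\frac{2d+1}{D}\left(\frac{k+\frac12}{k+1}\cdot\frac D{d+2}\right)^2>1.13>G_3\ge G_k .
\]
If $\eta_k\le\frac13$, then $F(\eta_k)>0.783$. Also $DG_k\le\frac{48}{13y}+2.78$, and
\[
\frac{1.001\sin^2\pi y}{\pi^2}\Bigl(\frac{48}{13y}+2.78\Bigr)<0.777,
\]
as one sees by evaluating this increasing function at $y=0.21$. So again $g_k>G_k$.

\smallskip
\emph{Case 3: $k=2$.} Take $I$ of length $12.6/D<\frac23$. On $I$ we have $\alpha\ge\frac8{3(d+2)}$, so $\sin\pi\alpha\ge\frac{20}{d+2}\sin\frac{2\pi}{15}$. This gives $\frac1{3\eta}\ge12.6/D$. Since $F(\eta)\ge\min\{\frac23,\frac1{3\eta}\}$, this length is allowed. Using \eqref{eq:ellcrude}, Jensen's inequality and $\sin^{-2}x\ge x^{-2}+\frac13$, we get
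\[
g_2\ge1.398+\frac{41}{D^2}>\frac43+\frac{2.51}D\ge G_2 .
\]

\smallskip
\emph{Case 4: $k=1$.} By Theorem \ref{thm:location} and Lemma \ref{lem:chi}(b),
\[
\log|\tau_2|<1+\pi\cot\frac{2\pi}{d+1}<\frac{d+3}2 .
\]
By Case 3, $|\tau_j|<|\tau_2|/3$ for $j\ge3$. Moreover $\sum_j|\tau_j|=b_{n,1}=2^{n-1}-\binom n2-1\ge0.99\cdot2^{d+2}$ by \cite{Keel}. Therefore
\[
\frac{\tau_1}{\tau_2}\ge0.99\cdot2^{d+2}e^{-(d+3)/2}-1-\frac{d-2}3\ge28\cdot1.2^{\,d-18}-\frac{d+1}3>21>e^{G_1}.\qedhere
\]
\end{proof}

\section{Proof of higher ultra-log-concavity}

For a polynomial $f=\sum_{k=0}^da_kt^k$ with positive coefficients put $T_k(f)=a_k^2/(a_{k-1}a_{k+1})$. The coefficients are $r$-ULC exactly when
\[
T_k(f)\ge\Bigl(1+\frac1k\Bigr)^r\Bigl(1+\frac1{d-k}\Bigr)^r\qquad(1\le k\le d-1).
\]
The smallest ratio of consecutive roots is the logarithmic mesh studied in \cite{KSV}. The next lemma takes all the ratios into account. Its proof uses the following theorem of Khare and Tao \cite[Proposition 8.1]{KT}. If one partition contains another, and both have at most as many parts as there are variables, then the quotient of the larger Schur polynomial by the smaller is nondecreasing in each variable on the positive orthant.

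\begin{lemma}[Comparison]\label{lem:compare}
Let $f=\prod_{i=1}^d(1+x_it)$ and $\tilde f=\prod_{i=1}^d(1+\tilde x_it)$, with $x_i,\tilde x_i>0$ and
$x_i/x_{i+1}\ge\tilde x_i/\tilde x_{i+1}\ge1$ for all $i<d$. Then $T_k(f)\ge T_k(\tilde f)$ for $1\le k\le d-1$.
\end{lemma}

\begin{proof}
The quotient $T_k$ is unchanged when all $x_i$ are scaled. So it suffices to show that, for $x_1\ge\dots\ge x_d$, it does not decrease when $x_1,\dots,x_j$ are multiplied by a common factor greater than $1$.

Let $e_k$ be the elementary symmetric polynomials, and let $x^{(i)}$ be $x$ with $x_i$ omitted. Since $e_k^2-e_{k-1}e_{k+1}$ is the Schur polynomial $s_{(2^k)}$,
\[
\Delta_k(i):=x_i\frac{\partial}{\partial x_i}\log\frac{e_{k+1}}{e_k}=\frac{x_i\,s_{(2^k)}(x^{(i)})}{e_k(x)\,e_{k+1}(x)}>0\qquad(0\le k\le d-1).
\]
By homogeneity, $\sum_i\Delta_k(i)=1$. The vector $x^{(i+1)}$ arises from $x^{(i)}$ by replacing $x_{i+1}$ with $x_i\ge x_{i+1}$. By the theorem of Khare and Tao, $\Delta_k(i)/\Delta_{k-1}(i)$ is therefore nondecreasing in $i$. So $\Delta_{k-1}(i)-\Delta_k(i)$ changes sign at most once, from positive to negative, and has sum zero. Hence
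\[
\sum_{i\le j}x_i\frac{\partial}{\partial x_i}\log T_k=\sum_{i\le j}\bigl(\Delta_{k-1}(i)-\Delta_k(i)\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[The model polynomial]\label{lem:model}
Let $d\ge18$ and $Q(t)=\sum_{k=0}^d\binom{3d+2}{3k+1}t^k$. The coefficients of $Q$ are $3$-ULC. Its roots $\sigma_1<\dots<\sigma_d$ are negative, and $\log(\sigma_k/\sigma_{k+1})\le G_k$.
\end{lemma}

\begin{proof}
We have $T_k(Q)=\phi(k)\phi(d-k)$, where
\[
\phi(k)=\frac{k+1}k\cdot\frac{9(k+1)^2-1}{9k^2-1}>\Bigl(1+\frac1k\Bigr)^3 .
\]
This proves the first claim. For the roots, we use the identity
\[
3r\,Q(-r^3)=2\Re\bigl(e^{-i\pi/3}(1+re^{i\pi/3})^{3d+2}\bigr)-(1-r)^{3d+2}.
\]
For $r>0$ let $\vartheta=\arg(1+re^{i\pi/3})$, so that $r=\sin\vartheta/\sin(\frac\pi3-\vartheta)$. Define $\kappa$ by $(3d+2)\vartheta=\pi(\kappa-\frac16)$. Then $Q(-r^3)$ has the sign of
\[
2\sin\pi\kappa-\bigl(2\sin(\tfrac\pi6-\vartheta)\bigr)^{3d+2}.
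\]
Since $2\sin(\frac\pi6-\vartheta)\le e^{-\sqrt3\vartheta}$ for $0\le\vartheta\le\frac\pi6$, the second term has absolute value at most
$\exp\bigl(-\sqrt3\pi(\min\{\kappa,d+1-\kappa\}-\frac16)\bigr)$. Hence for each $1\le j\le d$ there is a root with
\[
|\kappa-j|<\delta_j:=0.2\cdot100^{-\min\{j,\,d+1-j\}} .
\]
These are all the roots.

From $\cot x\le\frac1x-\frac x3$ we get, for $0.99\le\kappa\le d+0.01$,
\[
\frac{d\log r^3}{d\kappa}\le\frac3{\kappa-\frac16}+\frac3{d+\frac56-\kappa}-\frac{1.09}{D}<4 .
\]
As $Q$ is palindromic, we may assume $k\le d/2$ and count roots from the origin. Put $y=k+\frac13$ and $y'=d-k+\frac13$. Then
\[
\log\frac{\sigma_k}{\sigma_{k+1}}\le3\log\frac{y+\frac12}{y-\frac12}+3\log\frac{y'+\frac12}{y'-\frac12}-\frac{1.09}D+8\delta_k .
\]
For $y\ge\frac43$ we have
\[
3\log\frac{y+\frac12}{y-\frac12}\le\frac3y+\frac1{4y(y^2-\frac14)}\le\frac3{y-\frac1{12}}-\frac{0.03}{y^2},
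\]
and the same holds for $y'$. Since $8\delta_k\le0.03/y^2$, the bound by $G_k$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ULC}]
Let $n\ge21$. By palindromicity, $P_n=\prod_i(1+|\tau_i|t)$, and $Q$ is a constant multiple of $\prod_i(1+|\sigma_i|t)$. Theorem \ref{thm:spacing} and Lemmas \ref{lem:compare} and \ref{lem:model} give $T_k(P_n)\ge T_k(Q)$ for all $k$. So the Betti sequence is $3$-ULC, and hence also $2$-ULC.

There is nothing to prove for $n\le4$. For $5\le n\le20$ the Betti numbers are given by $P_3=1$ and Keel's recurrence
\[
P_n=(1+t)P_{n-1}+t\sum_{j=3}^{n-2}\binom{n-2}{j-1}P_jP_{n+1-j}.
\]
By palindromicity, the sequence is $r$-ULC exactly when the numbers
\[
R_k^{(r)}=\frac{b_{n,k}}{b_{n,k-1}}\Bigl(\frac k{d-k+1}\Bigr)^r\qquad(1\le k\le d/2)
\]
are nonincreasing in $k$ and at least $1$. Table \ref{tab:small} shows that for $r=3$ this holds for $10\le n\le20$ and fails for $5\le n\le9$. For $r=2$ and $n=5,\dots,9$ the numbers are, to two decimals,
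\[
(1.25),\quad(1.78),\quad(2.63,\,1.34),\quad(3.96,\,1.81),\quad(6.08,\,2.41,\,1.32).
\]
So these five sequences are $2$-ULC.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rccccccc}
$n$&$k=1$&2&3&4&5&6&7&8\\\hline
5&0.625\\
6&0.593\\
7&0.656&0.896\\
8&0.792&0.903\\
9&1.014&0.962&0.990\\\hline
10&1.359&1.060&1.023\\
11&1.891&1.194&1.084&1.026\\
12&2.717&1.369&1.165&1.073\\
13&4.017&1.593&1.265&1.134&1.042\\
14&6.086&1.876&1.386&1.206&1.094\\
15&9.420&2.237&1.530&1.290&1.154&1.048\\
16&14.860&2.695&1.699&1.385&1.220&1.101\\
17&23.833&3.282&1.899&1.493&1.294&1.159&1.050\\
18&38.791&4.035&2.134&1.616&1.375&1.222&1.103\\
19&63.958&5.008&2.411&1.754&1.463&1.288&1.159&1.050\\
20&106.676&6.270&2.739&1.909&1.560&1.359&1.217&1.101
\end{tabular}
\medskip
\caption{The numbers $R^{(3)}_k$, rounded to three decimals.}
\label{tab:small}
\end{table}

\begin{remark}[Real exponents]
By the variance computation in \cite{CK1}, for large $n$ the Betti sequence is not $r$-ULC when $r>\frac{3(e-2)}{2(3-e)}=3.82\ldots$. We do not determine the best real exponent for a given $n$, and the constants in Theorem \ref{thm:spacing} are not claimed to be optimal.
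\end{remark}

\end{document}
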